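\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\CC}{\mathbb{C}}

\title{The speed of sharp-fronted Fisher-KPP travelling waves satisfies no algebraic differential equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Fisher-Stefan model has a sharp-fronted travelling wave for every speed $c<2$, and each wave requires its own leakage coefficient $\kappa(c)$. Exact solutions are known for $c=0$ and $c=-5/\sqrt{6}$, but no general formula relating $c$ and $\kappa$ has been found. We prove that $\kappa(c)$ satisfies no algebraic differential equation. Consequently, on no interval of speeds can the speed relation, or the family of wave profiles, be written finitely in terms of elementary functions, Weierstrass functions or Painlev\'e transcendents. The result for $\kappa(c)$ persists when arbitrary meromorphic functions of $c$, such as $\Gamma(c)$, are allowed as coefficients. We also obtain an exact convergent series for the speed relation near $c=2$. Its coefficients are rational functions of $c$, and their poles at $c=\sqrt n+1/\sqrt n$ are the obstruction to a closed formula. The results extend to every rational KPP source term and to the Brunet-Derrida speed of a front with a cut-off.
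\end{abstract}

\section{Introduction}\label{sec:intro}

A population that diffuses and reproduces is commonly described by the equation~\cite{Fisher,KPP}
\begin{equation}
\frac{\partial u}{\partial t}=\frac{\partial^2u}{\partial x^2}+f(u),
\label{eq:pde}
\end{equation}
with the logistic source term $f(u)=u(1-u)$ giving the Fisher-KPP equation. More generally, by a \emph{KPP source term} we mean a function $f$, real analytic near $[0,1]$, for which
\[
f(0)=f(1)=0,\qquad f'(0)=1,\qquad f'(1)<0,\qquad 0<f(u)\le u\quad\mbox{for }0<u<1.
\]
The \emph{Fisher-Stefan} model~\cite{DuLin} gives the population a sharp edge by posing (\ref{eq:pde}) for $x<s(t)$, with
\begin{equation}
u=0,\qquad \frac{\dd s}{\dd t}=-\kappa\frac{\partial u}{\partial x}\qquad\mbox{on }x=s(t).
\label{eq:stefan}
\end{equation}
For each $c<2$ there is a travelling wave of speed $c$ for exactly one value $\kappa=\kappa(c)$~\cite{DuLou,EMS}. We call this function the \emph{speed relation}. For $\kappa>0$ its inverse is the spreading speed of the population.

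For logistic growth, two of these waves are known exactly. The stationary wave is elementary~\cite{EMS}. McCue, El-Hachem \& Simpson~\cite{MES} recognised one of the elliptic solutions of Ablowitz \& Zeppetella~\cite{AZ} as the receding wave with $c=-5/\sqrt6$, and found numerically that $\kappa=-0.906\ldots$. For other speeds there are perturbation expansions as $c\to0$ and $c\to-\infty$~\cite{EMS}, series approximations of the unstable manifold~\cite{BHM} and variational bounds~\cite{CFB}. Bui, van Heijster \& Marangell~\cite{BHM} point out that no general formula for the speed is known.

The situation is similar for the cut-off model of Brunet \& Derrida~\cite{BD}, in which (\ref{eq:pde}) holds on the whole line but $f(u)$ is replaced by zero for $u\le\varepsilon$. Each speed $0<c<2$ corresponds to one threshold $\varepsilon=\varepsilon(c)$~\cite{TNT}. The approximation $c\approx2-\pi^2/(\ln\varepsilon)^2$ of~\cite{BD} was proved by Dumortier, Popovi\'c \& Kaper~\cite{DPK}, and further terms were derived by matched asymptotics in~\cite{TNT}.

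Here we ask whether the exact solution of~\cite{MES} extends to a formula covering a range of speeds, and we prove that it does not. The first step is an exact representation of both speed relations.

\begin{theorem}\label{thm:series}
Let $f$ be a KPP source term, and let $v(c)$ denote either $c/\kappa(c)$ or $c\,\varepsilon(c)$. There are a function $A(c)$, analytic and positive near $c=2$, and rational functions $g_n(c)$ such that $g(c,y)=y+\sum_{n\ge2}g_n(c)y^n$ is holomorphic near $(c,y)=(2,0)$ and
\begin{equation}
v(c)=g(c,y(c)),\qquad y(c)=A(c)\exp\left(-\frac{\pi c}{\sqrt{4-c^2}}\right),
\label{eq:series}
\end{equation}
for all $c<2$ sufficiently close to $2$.
\end{theorem}

A function $v(c)$ is \emph{differentially algebraic} over a field $K$ of functions of $c$ if $Q(v,v',\ldots,v^{(r)})=0$ for some nonzero polynomial $Q$ with coefficients in $K$. Take first $K=\CC(c)$. The resulting class contains the elementary and elliptic functions, the Bessel and hypergeometric functions with fixed parameters, and the Painlev\'e transcendents. It is closed under algebraic operations, composition, inversion and indefinite integration (see~\cite{Ostrowski}), so it is a generous definition of a closed formula.

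By H\"older's theorem~\cite{Holder} this class omits the gamma function, and so we allow larger fields too. We call a field $K$ of germs of complex-valued functions as $c\to2^-$ \emph{admissible} if it is closed under differentiation, it contains all germs that are meromorphic in $\sqrt{2-c}$ at $c=2$, and each of its elements is $O((2-c)^{-M})$ for some $M$. The basic example is the field of convergent Puiseux series in $2-c$. It contains every function meromorphic at $c=2$, including $\Gamma(c)$ and the Riemann zeta function. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $f$ be a rational KPP source term, for example $f(u)=u(1-u)$.
\begin{enumerate}
\item[(a)] Neither $\kappa(c)$ nor $\varepsilon(c)$ is differentially algebraic over any admissible field.
\item[(b)] On no open interval does $\kappa(c)$, $\varepsilon(c)$, or either of the inverse functions $c(\kappa)$, $c(\varepsilon)$, satisfy a nontrivial algebraic differential equation with polynomial coefficients.
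\item[(c)] Let $U(z;c)$ be the Fisher-Stefan wave profile with its front at $z=0$. There is no nonzero polynomial $Q$ such that $Q(z,c,U,\partial_cU,\ldots,\partial_c^rU)=0$ on a nonempty open set of $(z,c)$.
\end{enumerate}
\end{theorem}

The earlier nonexistence results that we know of concern the profile at a fixed speed. For example, Gasull \& Giacomini~\cite{GG} show that $c=5/\sqrt6$ gives the only classical Fisher-KPP front whose phase-plane trajectory is algebraic. Such results do not constrain the dependence on $c$, which is the subject of Theorem~\ref{thm:main}.

In section~\ref{sec:tws} we set up the phase plane and evaluate $\kappa(-5/\sqrt6)$ exactly. Theorem~\ref{thm:series} is proved in section~\ref{sec:series}. In section~\ref{sec:res} we show that the coefficients $g_n$ have, between them, infinitely many poles. In section~\ref{sec:noformula} we show that a differential equation would permit only finitely many, which gives Theorem~\ref{thm:main}. Section~\ref{sec:conc} discusses the scope of the results, and three supporting arguments are given in the Appendix.

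\section{Travelling wave solutions for $c<2$}\label{sec:tws}

With $u=U(z)$ and $z=x-ct$, equation (\ref{eq:pde}) becomes
\begin{equation}
\frac{\dd U}{\dd z}=V,\qquad \frac{\dd V}{\dd z}=-cV-U+N(U),\qquad N(U)=U-f(U)=\sum_{k\ge2}b_kU^k,
\label{eq:sys}
\end{equation}
where the series holds near $U=0$. We follow the branch of the unstable manifold of the saddle $(1,0)$ that enters $U<1$. It is normalised by $1-U\sim\ee^{\nu z}$ as $z\to-\infty$, where $\nu$ is the unstable eigenvalue, and it is analytic in $(z,c)$ by the analytic unstable manifold theorem.

We recall its standard properties. While $U>0$ we have $V<0$, since $V'=-f(U)<0$ at any zero of $V$ with $0<U<1$. For $c<2$ the trajectory reaches $U=0$ at a finite $z$, with $V<0$. For $c\le0$ this follows because the energy $V^2/2+\int_0^Uf$ is nondecreasing. For $0<c<2$ the trajectory would otherwise converge to the origin within $U>0$, although the origin is a spiral. For $c=2$ it is the classical front~\cite{KPP}, which stays positive and tends to the origin.

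The two models can be treated together by using the half-line
\begin{equation}
(U,V)=(\tau p/c,\,-p),\qquad p>0,
\label{eq:line}
\end{equation}
with $\tau=0$ for the Fisher-Stefan model and $\tau=1$ for the cut-off model. Let $p=v(c)$ be the point at which the trajectory first meets (\ref{eq:line}).

For $\tau=0$, condition (\ref{eq:stefan}) gives $\kappa=c/v$. For $\tau=1$ and $0<c<2$, the identity $(cU+V)'=-f(U)$ shows that there is exactly one intersection before $U$ vanishes. Ahead of the threshold the cut-off wave is a multiple of $\ee^{-cz}$, and matching $U$ and $V$ gives $\varepsilon=v/c$. Both intersections are transversal. Hence $v$ is real analytic, on $c<2$ for $\tau=0$ and on $0<c<2$ for $\tau=1$.

For logistic growth and $c=-5/\sqrt6$, the speed relation can be evaluated. As in~\cite{AZ,MES}, the substitution $U=\zeta^2w(\zeta)$, $\zeta=\ee^{z/\sqrt6}$, reduces (\ref{eq:sys}) to $w''=6w^2$. Up to translation, the wave is $w=\wp(\zeta;0,-4)$, for which $(w')^2=4(w^3+1)$ and $U=1-\zeta^6/7+\cdots$. Its front lies at
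\[
\zeta_0=\int_0^\infty\frac{\dd w}{2\sqrt{w^3+1}}=\frac{\Gamma(1/3)\Gamma(1/6)}{6\sqrt\pi}=\frac{\sqrt3\,\Gamma(1/3)^3}{6\cdot2^{1/3}\pi},
\]
where $V=-2\zeta_0^3/\sqrt6$. The constant computed numerically in~\cite{MES} is therefore
\begin{equation}
\kappa\left(-\frac5{\sqrt6}\right)=-\frac{5}{2\zeta_0^3}=-\frac{120\sqrt3\,\pi^3}{\Gamma(1/3)^9}.
\label{eq:gamma}
\end{equation}
This value might suggest a general formula involving gamma functions, which is one reason for allowing them in Theorem~\ref{thm:main}(a).

\section{An exact series for the speed relation}\label{sec:series}

To prove Theorem~\ref{thm:series} we linearise (\ref{eq:sys}) at the origin, uniformly through the change from spiral to node at $c=2$. Put $\omega^2=1-c^2/4$. In the variables $X=U$ and $W=V+cU/2$, the linear part of (\ref{eq:sys}) is the vector field
\[
D=\left(W-\frac c2X\right)\frac{\partial}{\partial X}-\left(\omega^2X+\frac c2W\right)\frac{\partial}{\partial W}.
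\]
The change of variables $(U,V)=(\Psi,D\Psi)$ carries the flow of $D$ to that of (\ref{eq:sys}) provided that
\begin{equation}
(D^2+cD+1)\Psi=N(\Psi),\qquad \Psi=X+\sum_{n\ge2}\Psi_n(X,W;c),
\label{eq:psi}
\end{equation}
where $\Psi_n$ is a homogeneous polynomial of degree $n$ in $(X,W)$. Equation (\ref{eq:psi}) has a unique solution, its Taylor coefficients are rational in $c$, and it is holomorphic near $(X,W,c)=(0,0,2)$. This is Poincar\'e's linearisation theorem with a parameter, and a proof is included in section~\ref{app:lin}.

From now on $(X,W)$ denote these linearising coordinates. Inverting the series, we see that $X=U+\cdots$ and $W=V+cU/2+\cdots$ are also holomorphic, with Taylor coefficients rational in $c$.

For $c<2$ take $\omega>0$. The variable $Z=W+\mathrm{i}\omega X$ satisfies $Z'=(-c/2+\mathrm{i}\omega)Z$. Thus $\arg Z$ increases along trajectories, and
\begin{equation}
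|Z|\exp\left(\frac{c}{2\omega}\arg Z\right)
\label{eq:conserved}
\end{equation}
is conserved. For $W\ne0$ define
\[
H=|W|\left(1+\frac{\omega^2X^2}{W^2}\right)^{1/2}\exp\left(\frac c2\int_0^{X/W}\frac{\dd r}{1+\omega^2r^2}\right).
\]
This function involves only $\omega^2$, so it is analytic across $c=2$. The quantity (\ref{eq:conserved}) equals $H$ when $|\arg Z|<\pi/2$, and equals $H\ee^{\pi c/(2\omega)}$ when $\pi/2<\arg Z<3\pi/2$. Differentiation gives
\begin{equation}
\Omega:=\frac{\dd H}{H}=\frac{(W-cX/2)\,\dd W+(\omega^2X+cW/2)\,\dd X}{W^2+\omega^2X^2}.
\label{eq:Omega}
\end{equation}

On the half-line (\ref{eq:line}) we have $X=\tau p/c+O(p^2)$ and $W=-(1-\tau/2)p+O(p^2)$. For small $p>0$, therefore, $W<0$ and
\[
H=B(c)\,h(c,p),\qquad h(c,p)=p+\sum_{n\ge2}h_n(c)p^n,
\]
where $B$ is analytic and positive near $c=2$ and $h$ is holomorphic near $(2,0)$. The form $\dd h/h$ is the restriction of $\Omega$ to the half-line, so every $h_n$ is rational in $c$. Let $p=g(c,y)$ be the inverse of $y=h(c,p)$. It is holomorphic near $(2,0)$, and its coefficients are rational because
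\begin{equation}
g_n=-h_n+(\mbox{a polynomial in }h_2,\ldots,h_{n-1}).
\label{eq:revert}
\end{equation}

It remains to follow the wave. Since $(X^2+W^2)'=-c(X^2+W^2)+2(1-\omega^2)XW$, small discs about the origin are positively invariant for $c$ near $2$. Fix such a disc $\Delta$, small enough that two properties hold for all $c$ near $2$. First, the preceding paragraph applies to every point of (\ref{eq:line}) in $\Delta$. Second, $U<0$ at the points of $\Delta$ with $W=0$ and $X<0$.

At $c=2$ the wave lies in $\Delta$ at some $z=z_0$. For $z\ge z_0$ it has the form $X=(\alpha+\beta z)\ee^{-z}$, $W=\beta\ee^{-z}$. From (\ref{eq:sys}) we have $(\ee^z(U+V))'=\ee^zN(U)$, and so
\[
\beta=\lim_{z\to\infty}\ee^z(U+V)=\int_{-\infty}^\infty\ee^zN(U(z))\,\dd z>0,
\]
because $N\ge0$ on $[0,1]$ and $N(1)=1$. This wave also has $U>0$ and $2U+V>0$ for all $z$, since both quantities decrease strictly to zero.

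By continuity, for $c$ near $2$ the trajectory at $z_0$ lies in $\Delta$, has $W>0$, and has not yet met (\ref{eq:line}). The value $H_0(c)$ of $H$ at that point is analytic and positive. For $c<2$, choose $|\arg Z|<\pi/2$ at $z_0$. When the trajectory meets (\ref{eq:line}) we have $W<0$, so $\arg Z$ has passed $\pi/2$. It has not reached $3\pi/2$, since there $U$ would be negative. Conservation of (\ref{eq:conserved}) now gives
\[
B(c)\,h(c,v(c))\,\ee^{\pi c/(2\omega)}=H_0(c).
\]
This is (\ref{eq:series}) with $A=H_0/B$, and Theorem~\ref{thm:series} is proved.

For the Fisher-Stefan model $B=1$ and $A(2)=\beta\ee^{\alpha/\beta}$. Put $\chi=\pi c/\sqrt{4-c^2}$, so that $c=2(1+\pi^2/\chi^2)^{-1/2}$, and put $\Lambda=\ln(A(2)\kappa/2)$. Then (\ref{eq:series}) gives $\Lambda=\chi+O(\chi^{-2})$, and hence
\[
c=2-\frac{\pi^2}{\Lambda^2}+\frac{3\pi^4}{4\Lambda^4}+O(\Lambda^{-5})\qquad\mbox{as }\kappa\to\infty.
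\]
The series also determines the exponentially small terms that such an expansion omits. For logistic growth and $\tau=0$, the quadratic terms of (\ref{eq:psi}) give
\[
g_2(c)=\frac{2c}{2c^2-9}.
\]
The pole at $c=\sqrt2+1/\sqrt2$ is the first of an infinite sequence, as we now show.

\section{Resonant speeds $c=\sqrt n+1/\sqrt n$}\label{sec:res}

The functions $g_n$ are rational, so we may study them for $c>2$, even though no sharp-fronted wave exists there. All calculations in this section are with formal power series.

Fix $n\ge2$ and let $c_n=\sqrt n+1/\sqrt n$. The roots $\lambda_1,\lambda_2$ of $\lambda^2+c\lambda+1$ are holomorphic near $c_n$, where they take the values $-1/\sqrt n$ and $-\sqrt n$. We call a quantity \emph{regular} if it is holomorphic at $c_n$. Define $\xi$ and $\eta$ by
\[
X=\xi+\eta,\qquad W-cX/2=\lambda_1\xi+\lambda_2\eta,
\]
so that $D=\lambda_1\xi\partial_\xi+\lambda_2\eta\partial_\eta$. With $\Psi=\sum\psi_{jk}\xi^j\eta^k$, equation (\ref{eq:psi}) becomes
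\begin{equation}
(j\lambda_1+k\lambda_2-\lambda_1)(j\lambda_1+k\lambda_2-\lambda_2)\,\psi_{jk}=[\xi^j\eta^k]N(\Psi),\qquad j+k\ge2,
\label{eq:homol}
\end{equation}
where square brackets extract a coefficient.

At $c_n$ the factor on the left equals $(j+nk-1)(j+nk-n)/n$, which vanishes only for $(j,k)=(n,0)$. Every $\psi_{jk}$ with $j+k\le n$ is therefore regular, with the possible exception of $\psi_{n0}$. For $k<n$, the numbers $a_k=\psi_{k0}(c_n)$ are given by $a_1=1$ and
\begin{equation}
\frac{(k-1)(k-n)}{n}\,a_k=[\xi^k]\,N\Big(\sum_{j<k}a_j\xi^j\Big).
\label{eq:ak}
\end{equation}
Let $R_n$ be the right-hand side of (\ref{eq:ak}) for $k=n$. Then $\psi_{n0}$ has a pole at $c_n$ whenever $R_n\ne0$. We must check that this pole survives in $g_n$.

\begin{lemma}\label{lem:pole}
If $R_n\ne0$, then $g_n$ has a pole at $c_n$, for both $\tau=0$ and $\tau=1$.
\end{lemma}

\begin{proof}
Up to degree $n$, the only singular terms of $U=\Psi$ and $V=D\Psi$ are $\psi_{n0}\xi^n$ and $n\lambda_1\psi_{n0}\xi^n$. Put $\tilde\eta=\eta+\psi_{n0}\xi^n$. By (\ref{eq:homol}), $(n\lambda_1-\lambda_2)\psi_{n0}$ is regular. It follows that the map $(\xi,\tilde\eta)\mapsto(U,V)$ has regular coefficients up to degree $n$. Its linear part is invertible at $c_n$, so its inverse also has regular coefficients up to degree $n$. On the line (\ref{eq:line}), therefore,
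\[
\xi=\alpha_1p+\cdots,\qquad \tilde\eta=\alpha_2p+\cdots,
\]
with regular coefficients up to order $p^n$. Neither $\alpha_1$ nor $\alpha_2$ vanishes, because neither $U=0$ nor $V=-cU=(\lambda_1+\lambda_2)U$ is an eigendirection.

In the present coordinates
\[
\Omega=(1-\gamma)\frac{\dd\xi}{\xi}+\gamma\frac{\dd\eta}{\eta},\qquad \gamma=\frac{\lambda_1}{\lambda_1-\lambda_2}\ne0.
\]
Indeed, this form and (\ref{eq:Omega}) both vanish on $D$ and both take the value $1$ on the radial field $X\partial_X+W\partial_W$. Hence
\[
h=p\left(\frac{\xi}{\alpha_1p}\right)^{1-\gamma}\left(\frac{\tilde\eta-\psi_{n0}\xi^n}{\alpha_2p}\right)^{\gamma}.
\]
Thus $h_2,\ldots,h_{n-1}$ are regular, while $h_n$ is $-\gamma\alpha_1^n\psi_{n0}/\alpha_2$ plus a regular term. The claim follows from (\ref{eq:revert}).
\end{proof}

For logistic growth $N(U)=U^2$, and the right-hand side of (\ref{eq:ak}) is $\sum_{j=1}^{k-1}a_ja_{k-j}$. The factor on the left is negative for $1<k<n$, so by induction $(-1)^{k-1}a_k>0$ for $k<n$. Every term of $R_n$ then has sign $(-1)^n$, and so $R_n\ne0$. \emph{For the Fisher-KPP equation, $g_n$ has a pole at $c_n$ for every $n\ge2$.}

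For other source terms some $R_n$ can vanish, as happens for even $n$ when $f(u)=u(1-u^2)$. The following statement, proved in section~\ref{app:rational}, is enough for our purpose.

\begin{lemma}\label{lem:rational}
For every rational KPP source term, $R_n\ne0$ for infinitely many $n$.
\end{lemma}

\section{Nonexistence of a closed formula}\label{sec:noformula}

Eisenstein's theorem says that only finitely many primes divide the denominators of an algebraic power series with rational coefficients. We need a differential counterpart in which poles take the place of primes. The recursion in its proof adapts an argument of Hurwitz~\cite{Hurwitz}.

\begin{lemma}\label{lem:finite}
Let $K$ be a differential field extension of $(\CC(c),\dd/\dd c)$, let $\theta\in K$, and define a derivation on $K[[y]]$ by
\[
\delta\Big(\sum_nk_ny^n\Big)=\sum_n(k_n'+n\theta k_n)y^n.
\]
Suppose that $g=\sum g_ny^n$ has all $g_n\in\CC(c)$, and that $Q(g,\delta g,\ldots,\delta^rg)=0$ for some nonzero $Q\in K[T_0,\ldots,T_r]$. Then a single finite subset of $\CC$ contains all the finite poles of all the $g_n$.
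\end{lemma}

\begin{proof}
Write $Q[g]=Q(g,\ldots,\delta^rg)$ and $Q_j=\partial Q/\partial T_j$. Choose $Q$ of least total degree, so that the series $Q_j[g]$ are not all zero. Let $m$ be the least of their orders in $y$, put $\ell_j=[y^m]Q_j[g]$, and let $J$ be the largest index with $\ell_J\ne0$.

For $n>m$ let $g_{<n}=\sum_{k<n}g_ky^k$. The derivation $\delta$ does not lower the order in $y$, so Taylor's formula gives
\[
0=Q[g_{<n}]+\sum_jQ_j[g_{<n}]\,\delta^j(g-g_{<n})+O(y^{2n}),\qquad Q_j[g_{<n}]=\ell_jy^m+O(y^{m+1}).
\]
Since $n+m<2n$, the coefficient of $y^{n+m}$ yields
\begin{equation}
\sum_{j=0}^J\ell_j\left(\frac{\dd}{\dd c}+n\theta\right)^jg_n=-[y^{n+m}]\,Q[g_{<n}].
\label{eq:hurwitz}
\end{equation}
This is a linear equation for $g_n$ whose leading coefficient $\ell_J$ is the same for all $n$.

Let $\mathcal R\subset K$ be the $\CC[c]$-algebra generated by $\theta$, the coefficients of $Q$, the functions $g_0,\ldots,g_m$, the element $1/\ell_J$, and all their derivatives. Each $\ell_j$ lies in $\mathcal R$. The right-hand side of (\ref{eq:hurwitz}) is a polynomial over $\mathcal R$ in the $g_k$ with $k<n$ and their derivatives.

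We show in section~\ref{app:spec} that, for all but finitely many $a\in\CC$, there is a $\CC$-algebra homomorphism $\phi:\mathcal R\to\CC$ with $\phi(c)=a$. Fix such an $a$ and define
\[
\Phi(k)=\sum_{i\ge0}\phi\big(k^{(i)}\big)\frac{\sigma^i}{i!},\qquad k\in\mathcal R.
\]
By the Leibniz rule, $\Phi:\mathcal R\to\CC[[\sigma]]$ is a ring homomorphism. It commutes with differentiation and sends $c$ to $a+\sigma$. Nonzero polynomials in $c$ have nonzero images, so $\Phi$ extends to the ring generated by $\mathcal R$ and $\CC(c)$, with values in $\CC((\sigma))$. The extension sends each rational function to its Laurent expansion at $a$.

The functions $g_0,\ldots,g_m$ lie in $\mathcal R$, so they have no pole at $a$. Suppose that $g_n$ is the first coefficient with a pole at $a$, of order $d\ge1$, and apply $\Phi$ to (\ref{eq:hurwitz}). The right-hand side becomes a power series. On the left, $\Phi(\theta)$ and all $\Phi(\ell_j)$ are power series and $\Phi(\ell_J)$ is a unit, so there is a pole of order exactly $d+J$. This contradiction shows that no $g_n$ has a pole at $a$.
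\end{proof}

We can now prove Theorem~\ref{thm:main}. Let $K$ be admissible. The substitutions $\kappa=c/v$ and $\varepsilon=v/c$ are invertible over $\CC(c)$, so for part (a) it suffices to exclude a nontrivial relation $Q(v,\ldots,v^{(r)})=0$ over $K$. The function $y(c)$ in (\ref{eq:series}) satisfies $y'=\theta y$, with
\[
\theta=\frac{A'(c)}{A(c)}-\frac{4\pi}{(4-c^2)^{3/2}}\in K.
\]
Hence $v^{(j)}(c)=(\delta^jg)(c,y(c))$, where $\delta=\partial_c+\theta y\partial_y$.

The function $G(c,y)=Q(g,\delta g,\ldots,\delta^rg)$ is a finite sum of terms $k(c)F(c,y)$, with $k\in K$ and $F$ holomorphic near $(2,0)$. Its Taylor coefficients in $y$ lie in $K$. If $G_m$ were the first nonzero one, then for some $M$
\[
0=\frac{G(c,y(c))}{y(c)^m}=G_m(c)+O\big((2-c)^{-M}y(c)\big).
\]
Thus $G_m$ would decay faster than every power of $2-c$. This is impossible, because $1/G_m$ belongs to $K$ and is bounded by such a power. So $G=0$ in $K[[y]]$. By Lemma~\ref{lem:finite} the $g_n$ have only finitely many poles between them, which contradicts Lemmas~\ref{lem:pole} and~\ref{lem:rational}. This proves (a).

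For (b), an equation for $\kappa(c)$ or $\varepsilon(c)$ on some interval continues analytically up to $c=2$, contradicting (a). An equation for $c(\kappa)$ would mean that $\CC(\kappa,c,\dd c/\dd\kappa,\ldots)$ has finite transcendence degree over $\CC$. By the chain rule this is the field $\CC(c,\kappa,\dd\kappa/\dd c,\ldots)$, so $\kappa(c)$ would also satisfy an equation. The same argument applies to $c(\varepsilon)$.

For (c), a relation on an open set continues analytically to all $z\le0$ and $c<2$. Write $U=z\,w(z,c)$, where $w$ is analytic and $w(0,c)=-v(c)$. Divide the nonzero polynomial $Q(z,c,zT_0,\ldots,zT_r)$ by the highest power of $z$ that divides it, and then put $z=0$. The result is a nonzero polynomial relation between $c$, $v$ and the derivatives of $v$, contradicting (b). The proof of Theorem~\ref{thm:main} is complete.

Part (a) also covers gamma functions whose arguments diverge at $c=2$, such as $\Gamma(c/\sqrt{4-c^2})$. Van den Dries \& Speissegger~\cite{DS} construct a polynomially bounded o-minimal structure that defines the restricted analytic functions and the remainder in Stirling's formula on $(1,\infty)$. The germs of its definable functions as $c\to2^-$, after complexification, form an admissible field. This field contains $(\ln\Gamma)''(a(c))$ for every real algebraic function $a(c)$ tending to $+\infty$, and so $\Gamma(a(c))$ is differentially algebraic over it.

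\section{Conclusion}\label{sec:conc}

In applications of the Fisher-Stefan model the speed of a front can be measured, whereas $\kappa$ has to be inferred from it~\cite{EMS}. The exact receding wave of~\cite{MES} gives one point of this relation, with the value (\ref{eq:gamma}). We have shown that: (i) near $c=2$ the relation is given by a convergent series with rational coefficients, in which all global information about the wave enters through one analytic function $A(c)$; (ii) on no interval of speeds, invading or receding, is the relation or the family of profiles differentially algebraic in $c$; and (iii) these conclusions hold for every rational KPP source term, and those for the speed hold for fronts with a cut-off as well.

Some limits of the results should be noted. Theorem~\ref{thm:main} concerns intervals of speeds, and it neither classifies the isolated exact solutions nor treats the time-dependent problem. For an analytic KPP source term that is not rational, our proof applies whenever infinitely many $R_n$ are nonzero, and we leave the remaining case open. Analyticity cannot simply be dropped. For $f(u)=\min(u,1-u)$ the system (\ref{eq:sys}) is linear on each side of $U=1/2$, and (\ref{eq:conserved}) gives an elementary speed relation for $0<c<2$.

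\section{Appendix}

\subsection{Convergence of the linearising series}\label{app:lin}

Let $\lambda_1,\lambda_2$ be the roots of $\lambda^2+c\lambda+1$. In degree $n\ge2$, equation (\ref{eq:psi}) says that $(D-\lambda_1)(D-\lambda_2)\Psi_n$ is the degree-$n$ part of $N(\Psi)$, which involves only terms of $\Psi$ of lower degree. We use the submultiplicative norm $\|\sum k_{ij}X^iW^j\|=\sum|k_{ij}|8^{-j}$. On homogeneous polynomials of degree $n$,
\[
D-\lambda_i+(n-1)=n(1-c/2)-(1+\lambda_i)+W\partial_X-\omega^2X\partial_W.
\]
The norm of this operator is at most $n(|1-c/2|+|1+\lambda_i|+1/8+8|\omega^2|)$. For $c$ in a small complex disc about $2$, independent of $n$, this is at most $n/4\le(n-1)/2$. Hence $D-\lambda_i$ is invertible, and its inverse has norm at most $2/(n-1)\le2$.

Each $\Psi_n$ is therefore uniquely determined and holomorphic in $c$ on that disc. It is rational in $c$, because the matrix of $D^2+cD+1$ has polynomial entries. By induction $\|\Psi_n\|\le m_n$, where $m(\sigma)=\sum_{n\ge1}m_n\sigma^n$ solves
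\[
m=\sigma+4\sum_{k\ge2}|b_k|m^k.
\]
This series converges near $\sigma=0$ by the implicit function theorem. The series for $\Psi$ thus converges uniformly near $(0,0,2)$.

\subsection{Resonances for rational source terms}\label{app:rational}

We prove Lemma~\ref{lem:rational} by showing that, if only finitely many $R_n$ were nonzero, a divergent series would converge. A related link between divergence and resonant nodes is known for unfoldings of saddle-nodes~\cite{Rousseau}, and polynomial growth estimates in a parameter are used for linearisation problems in~\cite{PM}.

Suppose that $R_n=0$ for all $n>M$, where $M\ge2$ is an integer. Consider the equation
\begin{equation}
\mu P\frac{\partial P}{\partial U}-(1+\mu)P+f(U)=0,\qquad P=U+\sum_{k\ge2}q_k(\mu)U^k.
\label{eq:slow}
\end{equation}
Its coefficients are the rational functions of $\mu$ determined by
\begin{equation}
(1-k\mu)\,q_k=-b_k+\frac{\mu(k+1)}2\sum_{\substack{i+j=k+1\\ i,j\ge2}}q_iq_j.
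\label{eq:qk}
\end{equation}
Their only possible finite poles are at $\mu=1/n$ with $n\ge2$.

Let $n>M$. Since $R_n=0$, we may put $a_n=0$ and continue (\ref{eq:ak}) to all $k$. The formal series $U(\xi)=\sum a_k\xi^k$ then satisfies
\[
\mu(\xi\partial_\xi)^2U-(1+\mu)\,\xi\partial_\xi U+f(U)=0,\qquad \mu=1/n.
\]
Defining $P$ by $P(U(\xi))=\xi U'(\xi)$ gives a formal solution of (\ref{eq:slow}) at $\mu=1/n$. By uniqueness its coefficients of order $k<n$ are $q_k(1/n)$, so the right-hand side of (\ref{eq:qk}) for $k=n$ vanishes at $\mu=1/n$. Hence $q_n$ has no pole there, and neither does any other $q_k$. All the $q_k$ are therefore holomorphic on $|\mu|\le\mu_0=1/(M+\tfrac12)$.

On the circle $|\mu|=\mu_0$, the ratio $(k+1)/|1-k\mu|$ is bounded uniformly in $k$. There (\ref{eq:qk}) gives $|q_k|\le C(|b_k|+\sum|q_i||q_j|)$. Thus $\sum q_kU^{k-1}$ is majorised by the analytic solution of
\[
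m=C\Big(\sum_{k\ge2}|b_k|U^{k-1}+m^2\Big),\qquad m(0)=0.
\]
By the maximum principle the same bounds hold for $|\mu|\le\mu_0$, and so $P$ is holomorphic near $(U,\mu)=(0,0)$. Writing $P=\sum_{j\ge0}P_j(U)\mu^j$, we obtain constants $0<\rho<1$ and $C_1$ with
\begin{equation}
|P_j(U)|\le C_1^{\,j+1}\qquad\mbox{for }|U|\le\rho.
\label{eq:geom}
\end{equation}

By (\ref{eq:slow}), the $P_j$ are the rational functions
\begin{equation}
P_0=f,\qquad P_{j+1}=\frac12\frac{\dd}{\dd U}\sum_{i=0}^jP_iP_{j-i}-P_j.
\label{eq:Pj}
\end{equation}
Let $S$ be the denominator of $f$ in lowest terms, and choose $L\ge0$ with $f=O(U^{1+L})$ at infinity. By induction, $S^{2j+1}P_j$ is a polynomial and $P_j=O(U^{1+(j+1)L})$ at infinity. This polynomial thus has degree $O(j+1)$. By (\ref{eq:geom}) and Cauchy's estimates, its coefficients are bounded by $C_2^{\,j+1}$ for some $C_2$. Consequently the $P_j$ grow at most geometrically in $j$ on every fixed circle that avoids the poles of $f$.

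The source term is not linear, since $f(0)=f(1)=0$ and $f'(0)=1$. There are therefore two cases. If $f$ is a polynomial, then $f\sim b\sigma^d$ at infinity, with $\sigma=U$ and $d\ge2$. Otherwise $f$ has a pole $U_0\in\CC$, near which $f\sim b\sigma^d$, with $\sigma=U-U_0$ and $d\le-1$. In both cases $b\ne0$, and (\ref{eq:Pj}) gives the leading behaviour
\[
P_j\sim\gamma_jb^{j+1}\sigma^{d+j(d-1)},\qquad \gamma_0=1,\qquad \gamma_{j+1}=\Big(d+\frac{j(d-1)}2\Big)\sum_{i=0}^j\gamma_i\gamma_{j-i}.
\]
The $\gamma_j$ are positive in the first case and alternate in sign in the second, so the sum has no cancellation. Hence $|\gamma_{j+1}|\ge\frac12(j+1)|\gamma_j|$ and $|\gamma_j|\ge j!/2^j$.

On the other hand, $\gamma_jb^{j+1}$ is a Laurent coefficient of $P_j$ whose index is $O(j+1)$. Cauchy's formula on a fixed circle $|\sigma|=\mbox{const}$ shows that it grows at most geometrically. This contradiction proves Lemma~\ref{lem:rational}.

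\subsection{Specialisation of the coefficient ring}\label{app:spec}

Let $\mathcal R\subset K$ be generated over $\CC[c]$ by finitely many elements and all their derivatives. We show that, for all but finitely many $a\in\CC$, there is a $\CC$-algebra homomorphism $\mathcal R\to\CC$ sending $c$ to $a$. Statements of this type are known in differential algebra (compare Kac~\cite{Kac}).

We use the following fact from commutative algebra~\cite[Proposition~5.23]{AM}. If $\mathcal R_0\subset\mathcal R_1$ are integral domains and $\mathcal R_1$ is a finitely generated $\mathcal R_0$-algebra, then there is a nonzero $E\in\mathcal R_0$ such that every homomorphism $\mathcal R_0\to\CC$ that does not vanish on $E$ extends to $\mathcal R_1$.

Among the finitely many generators of $\mathcal R$, choose a maximal subset whose elements, together with all their derivatives, are algebraically independent over $\CC(c)$. Let $\mathcal R_0$ be the polynomial ring over $\CC[c]$ in these elements and their derivatives.

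By maximality, each remaining generator $w$ satisfies a nontrivial polynomial equation $F(w,\ldots,w^{(r)})=0$ over $\mathcal R_0$. Choose it with $r$ least, and then with least degree in $w^{(r)}$. The element $F_*=\partial F/\partial w^{(r)}$ of $\mathcal R$ is then nonzero. Differentiating the equation shows that $F_*w^{(r+1)}\in\mathcal R_0[w,\ldots,w^{(r)}]$. The ring $\mathcal R_0[w,\ldots,w^{(r)},1/F_*]$ is therefore closed under differentiation, and it contains every derivative of $w$.

Doing this for each remaining generator gives a finitely generated $\mathcal R_0$-algebra $\mathcal R_1$ with $\mathcal R\subset\mathcal R_1\subset K$. The associated element $E$ is a nonzero polynomial in $c$ and finitely many of the other variables of $\mathcal R_0$. Assign complex values to all the variables other than $c$ in such a way that $E$ remains a nonzero polynomial in $c$. If $a$ is not one of its roots, then this assignment together with $c\mapsto a$ extends to $\mathcal R_1$. Its restriction to $\mathcal R$ is the required homomorphism.

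\end{document}
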